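# Existence and number of minimal parabolic reductions of a principal bundle on a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheong, Choe and Hitching counted the maximal Lagrangian subbundles of a general symplectic bundle on a curve. We solve the corresponding counting problem for every connected reductive group $G$, every parabolic subgroup $P$ and every topological type. For maximal $P$ we also determine the degree of the minimal reductions, proving the sharp Hirschowitz bound. This bound is proved in every genus $g\ge2$, except for two parabolics of $E_8$, where we need $g$ large. Finally, we give explicit Vafa–Intriligator formulas for isotropic subbundles of any rank in symplectic bundles, and for their orthogonal analogues.

## 1. Introduction

We work over $\mathbb C$. Let $C$ be a smooth projective curve of genus $g$, let $G$ be a connected reductive group, let $P\ne G$ be a parabolic subgroup, and put $X=G/P$.

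A *$P$-reduction* of a $G$-bundle $E$ is a section $\sigma$ of $E/P\to C$. Let $T_\sigma$ be the pull-back by $\sigma$ of the vertical tangent bundle. The *Segre invariant* $s_P(E)$ is the minimum of $\deg T_\sigma$, and the reductions attaining it are called *minimal*. When $X$ is an ordinary or isotropic Grassmannian, these are the (isotropic) subbundles of given rank and maximal degree.

For general $E$, we ask for the value of $s_P(E)$ and for the number of minimal reductions.

### 1.1. Previous results

*The count.* Holla [Ho] counted maximal subbundles of a general vector bundle. Cheong, Choe and Hitching counted maximal Lagrangian subbundles of symplectic bundles [CCH1], and later treated isotropic subbundles of the largest rank in orthogonal bundles [CCH2].

Several further formulas concern virtual numbers. Sinha [Si] treats rank two isotropic subsheaves, and Ontani, Sinha and Xu [OSX] treat flags in type $A$. Fixed-domain Gromov–Witten invariants are expressed through the quantum Euler class in [CMP1, BP].

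*The degree.* Holla and Narasimhan [HN] proved $s_P(E)\le g\dim X$. The sharp bound is due to Hirschowitz [Hi] for Grassmannians, and to Choe and Hitching [CH1, CH2] for isotropic subbundles of the largest rank. Hitching and Zamora [HZ] survey these results and add certain cases of the Borel subgroup of $\mathrm{GL}_3$.

To our knowledge, neither question had been answered for isotropic subbundles of arbitrary rank, or for general $G$.

### 1.2. Notation

The stacks of $G$-bundles and of $P$-bundles on $C$ are smooth. Their connected components $\mathrm{Bun}_G^\theta$ and $\mathrm{Bun}_P^d$ are indexed by the *types* $\theta\in\pi_1(G)$ and $d\in\pi_1(P)$. "General" means belonging to a suitable dense open substack. There is an exact sequence
$$0\to H_2(X,\mathbb Z)\to\pi_1(P)\to\pi_1(G)\to0 .$$
The degree of $T_\sigma$ depends only on the type $d$ of $\sigma$. We denote it by $s(d)$, so $s(d+\beta)=s(d)+c_1(\beta)$, where $c_1=c_1(T_X)$. Put
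$$D(d)=\chi(T_\sigma)=s(d)-(g-1)\dim X .$$

Let $QH(X)$ be the small quantum cohomology ring with complex coefficients, graded by complex codimension. Let $\omega_u$ be its Schubert basis and $\omega_u^\vee$ the dual Schubert basis. Let $\varepsilon$ extract the coefficient of the point class. The *quantum Euler class* is the sum of quantum products
$$H=\sum_u\omega_u\,\omega_u^\vee .$$
Multiplication by $y$ has trace $\operatorname{Tr}(y)=\varepsilon(Hy)$.

Each $\theta\in\pi_1(G)$ is represented by a cocharacter $\lambda$, unique up to conjugacy, whose weights on $\mathfrak g$ lie in $\{-1,0,1\}$. We attach to it the following objects.

- $R$ is the parabolic subgroup whose Lie algebra is the sum of the nonnegative weight spaces.
- $Z_\theta\subset X$ is the closed $R$-orbit. It is a Schubert variety fixed pointwise by $\lambda$.
- $S_\theta=[Z_\theta]$ is the *Seidel class*.
- $E_\theta$ is the $G$-bundle on $\mathbb P^1$ induced from $\mathcal O(1)$ by $\lambda$.
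- $d_\theta\in\pi_1(P)$ is the type of the constant sections of $E_\theta/P$ defined by points of $Z_\theta$. Thus $s(d_\theta)=-\operatorname{codim}Z_\theta$.

### 1.3. New results

**Theorem A (the count).** *Let $G$, $P$, $C$ be arbitrary and let $d=d_\theta+\beta$. Let $x_1,\dots,x_r\in C$ be distinct, where $r\ge0$, and let $\Omega_1,\dots,\Omega_r$ be Schubert varieties with $\sum\operatorname{codim}\Omega_i=D(d)$. Take a general $E$ of type $\theta$, and place $\Omega_i$ in $E_{x_i}/P$ by means of a general flag.*

*Then the reductions $\sigma$ of type $d$ with $\sigma(x_i)\in\Omega_i$ for all $i$ form a finite reduced scheme. Its cardinality is the coefficient of $q^\beta$ in*
$$\varepsilon\big(H^g\,S_\theta\,[\Omega_1]\cdots[\Omega_r]\big).$$

When $P$ is maximal, let $\iota$ be the Fano index of $X$. Let $s_\theta$ be the least integer that is at least $(g-1)\dim X$ and is congruent to $-\operatorname{codim}Z_\theta$ modulo $\iota$.

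**Theorem B (the sharp bound).** *Let $P$ be maximal and $g\ge2$. If $X$ is $E_8/P_4$ or $E_8/P_5$ (Bourbaki numbering), assume that $g$ is sufficiently large.*

1. *A general $E$ of type $\theta$ has a reduction of type $d=d_\theta+\beta$ if and only if $D(d)\ge0$.*
2. *Every $E$ of type $\theta$ satisfies $s_P(E)\le s_\theta<(g-1)\dim X+\iota$. For general $E$ we have $s_P(E)=s_\theta$.*
3. *A general $E$ has finitely many minimal reductions if and only if $s_\theta=(g-1)\dim X$. Their number is then the positive integer $\operatorname{Tr}(H^{g-1}S_\theta)|_{q=1}$.*

To make this explicit, consider rank $k\ge1$ isotropic subbundles of a bundle $W$ of rank $N$. Put $n=\lfloor N/2\rfloor$ and $m=n-k$. We treat the following two settings.

| | Type $C$ | Types $B$, $D$ |
|---|---|---|
| $W$ | symplectic, valued in a line bundle of degree $\ell$ | an $\mathrm{SO}_N$-bundle; put $\ell=0$ |
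| range | $k\le n$ | $N-2k\ge3$ |
| $\dim X$ | $k(N-2k)+\binom{k+1}2$ | $k(N-2k)+\binom k2$ |
| $\iota$ | $N-k+1$ | $N-k-1$ |
| $\kappa$ | $1/2$ | $2(-1)^N$ |

Introduce variables $a_1,\dots,a_k,b_1,\dots,b_m$, put $a_0=b_0=1$, and set
$$a(t)=\sum_i a_it^i,\qquad b(t)=\sum_j(-1)^jb_jt^{2j},\qquad c(t)=\sum_i c_it^i=a(t)b(t)+\kappa q\,t^\iota .$$
Define $f_1,\dots,f_n$ by
$$a(t)a(-t)b(t)+\kappa q\big(t^\iota a(-t)+(-t)^\iota a(t)\big)=1+\sum_{j=1}^n(-1)^jf_j\,t^{2j}.\tag{1}$$
In type $D$, replace the variable $b_m$ by a variable $b'$ with $b_m=b'^2$, and replace $f_n$ by $a_kb'$.

Let $J$ be the Jacobian determinant $\det\partial(f_1,\dots,f_n)/\partial(a,b)$, divided by $2^k$ in types $B$ and $D$. Define $\Pi$ as follows.

- If $\ell$ is even (type $C$) or $w_2(W)=0$ (types $B$, $D$), put $\Pi=1$.
- If $w_2(W)\ne0$ (types $B$, $D$), put $\Pi=c_\iota/2$.
- If $\ell$ is odd, put $\Pi=\operatorname{Pf}(Q_{\mu_i,\mu_j})_{i<j}$. Here $\mu=(n,n-1,\dots,m+1)$, with a zero appended if $k$ is odd, and $Q_{i,j}=c_ic_j+2\sum_{l=1}^j(-1)^lc_{i+l}c_{j-l}$.

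**Theorem C (isotropic subbundles).** *Let $g\ge2$ and put $e_*=k\ell/2-(g-1)\dim X/\iota$. Every $W$ has a rank $k$ isotropic subbundle of degree at least $\lfloor e_*\rfloor$, and this is the maximal degree for general $W$. If $e_*\in\mathbb Z$, the number of maximal rank $k$ isotropic subbundles of a general $W$ is*
$$\sum_\xi J(\xi)^{g-1}\,\Pi(\xi),$$
*where $\xi$ runs over the finitely many solutions of $f_1=\dots=f_n=0$ at $q=1$.*

*More generally, $QH(X)=\mathbb C[q,a,b]/(f_1,\dots,f_n)$, and the number in Theorem A is $\sum_\xi J(\xi)^{g-1}\Pi(\xi)\prod_i[\Omega_i](\xi)$.*

The count in [CCH1] is the case $k=n$ of type $C$.

### 1.4. Methods and credit

Theorem A is proved by degenerating $C$ to a rational nodal curve, as Bertram [Ber] did for Grassmannians. The link between Hecke modifications and Seidel classes goes back to [Bel, CMP2]. Jacobian expressions for $H$ go back to [ST, Ab].

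Theorem B is first deduced from Theorem A in large genus, and then brought down to every genus $g\ge2$ by étale covers. The argument with generic orbits is inspired by Schofield [Sc], and the choice of covers by Raynaud [Ra].

## 2. Proof of Theorem A

Fix $g$, $d$ and the classes $[\Omega_i]$. A *datum* consists of:

- an irreducible projective curve $C$ of arithmetic genus $g$ with at most nodes;
- distinct smooth points $x_1,\dots,x_r$;
- a $G$-bundle $E$ of type $\theta$, with a flag (a Borel reduction of the fibre) at each $x_i$.

Types are computed on the normalization $\tilde C$ and are locally constant in families. Let $\tilde E$ be the pull-back of $E$ to $\tilde C$, and let $y_j,y_j'$, for $1\le j\le\delta$, be the preimages of the nodes. A *solution* is a section $\sigma$ of $E/P$ of type $d$ with $\sigma(x_i)\in\Omega_i$ for all $i$.

For an effective class $\alpha\neq0$, let $\Gamma_\alpha\subset X\times X$ be the image of $\overline M_{0,2}(X,\alpha)$. Let $\Gamma_0$ be the diagonal. Put $\Gamma_\alpha(\Omega)=\mathrm{pr}_1(\Gamma_\alpha\cap(X\times\Omega))$. The space $\overline M_{0,2}(X,\alpha)$ has dimension $\dim X+c_1(\alpha)-1$ by [FP], and $\Gamma_\alpha$ is $G$-stable. Hence, for $\alpha\ne0$,
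$$\operatorname{codim}\Gamma_\alpha>\dim X-c_1(\alpha),\qquad \operatorname{codim}\Gamma_\alpha(\Omega)>\operatorname{codim}\Omega-c_1(\alpha).\tag{2}$$

Call a datum *good* if the following two conditions hold.

**(a)** There are finitely many solutions. For each of them, $\sigma(x_i)$ is a smooth point of $\Omega_i$, and the subsheaf $T'_\sigma\subset T_\sigma$ of sections tangent to $\Omega_i$ at every $x_i$ has $H^0=H^1=0$.

**(b)** Let $\alpha_0,\alpha_i,\alpha'_j$ be effective or zero classes whose sum $\alpha$ is nonzero. Then no section $\sigma$ of $\tilde E/P$ of type $d-\alpha$ satisfies
$$\sigma(x_i)\in\Gamma_{\alpha_i}(\Omega_i)\ \text{ for all } i,\qquad (\sigma(y_j),\sigma(y_j'))\in\Gamma_{\alpha'_j}\ \text{ for all } j.$$

**Lemma 1.** *Suppose that $H^1(\tilde C,T_\sigma)=0$ for every section $\sigma$ of $\tilde E/P$. Then general flags and general gluings of $\tilde E$ at the nodes give a good datum.*

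*Proof.* The scheme of sections of type $d-\alpha$ is of finite type. It is either empty or smooth of pure dimension
$$\sum\operatorname{codim}\Omega_i+\delta\dim X-c_1(\alpha).$$
Evaluation maps it to $X^r\times(X\times X)^\delta$, which is homogeneous under $G^r\times(G\times G)^\delta$. Changing the flags and gluings translates the conditions by this group, so Kleiman's transversality theorem [Kl] applies.

For $\alpha\ne0$, the conditions in (b) have codimension greater than the dimension above. This follows from (2) and from the fact that $c_1(\alpha_0)>0$ when $\alpha_0\ne0$. So (b) holds.

For $\alpha=0$, we get finitely many solutions, each meeting the conditions transversally at smooth points. Thus $H^0(T'_\sigma)=0$. Since $\chi(T'_\sigma)=0$, condition (a) follows. ∎

**Lemma 2.** *Consider a family of data over a smooth pointed curve $(\Delta,0)$, with $C_t$ smooth for $t\ne0$. If the datum at $0$ is good, it has the same number of solutions as the datum at a general $t$.*

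*Proof.* The relative scheme of solutions is separated and of finite type over $\Delta$. By (a), it is étale at every point over $0$. It therefore suffices to show that, after any finite base change, each solution $\sigma$ over the generic point extends over $0$.

The total space $\mathcal C$ of the family of curves is a normal surface with at most type $A$ singularities. Choose a resolution $\rho:\mathcal C'\to\mathcal C$ on which $\sigma$ is a morphism and the proper transform of $C_0$ is $\tilde C_0$. The nontrivial fibres of $\rho$ are trees of smooth rational curves.

Write the special fibre of $\mathcal C'$ as $\tilde C_0+\sum m_\nu F_\nu$ with $m_\nu\ge1$. Then $\sigma_0=\sigma|_{\tilde C_0}$ has type $d-\alpha$, where $\alpha=\sum m_\nu\sigma_*[F_\nu]$.

Let $\alpha_i$ and $\alpha'_j$ be the classes of the reduced trees over $x_i$ and over the $j$-th node. The remaining part $\alpha_0$ of $\alpha$ is effective or zero. The image of the tree over $x_i$ joins $\sigma_0(x_i)$ to a point of $\Omega_i$. The image of the tree over the $j$-th node joins $\sigma_0(y_j)$ to $\sigma_0(y'_j)$.

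Condition (b) now forces $\alpha=0$. So $\sigma$ contracts every $F_\nu$, and it descends to $\mathcal C$ by normality. Its restriction to $C_0$ is a solution. ∎

**All good data have the same number of solutions.** The stack of data is smooth over the stack of pointed irreducible nodal curves. Hence the locus where $C$ is smooth is dense. This locus is irreducible, because the stack of smooth pointed curves and each $\mathrm{Bun}_G^\theta$ are irreducible.

By constructibility, the number of solutions is constant on some dense open substack. Any good datum lies on a one-parameter family whose general member belongs to that substack. Lemma 2 proves the claim.

**Good data on a given smooth curve.** The cokernel of the differential of $\mathrm{Bun}_P\to\mathrm{Bun}_G$ at $\sigma$ is $H^1(T_\sigma)$. Apply generic smoothness to the countably many components of $\mathrm{Bun}_P$. We find that a very general $E$ satisfies the hypothesis of Lemma 1.

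So good data are dense among the data on our fixed pointed curve. By constructibility, a general such datum has a finite reduced scheme of solutions, with the common cardinality. It remains to compute this number for one good datum.

**A rational nodal curve.** Take $\tilde C=\mathbb P^1$, general points $x_i,y_j,y'_j$ with $\delta=g$, and $\tilde E=E_\theta$. Every $T_\sigma$ is a quotient of $\operatorname{ad}E_\theta$, whose summands have degree at least $-1$. Thus $H^1(T_\sigma)=0$, and Lemma 1 applies.

Trivialize $E_\theta$ away from $0$, and let $t$ be a coordinate at $0$. Sections $\sigma$ of $E_\theta/P$ then correspond bijectively to maps $f:\mathbb P^1\to X$. In a local trivialization at $0$ the correspondence is $f(t)=\lambda(t)^{-1}\sigma(t)$.

Write $Z=Z_\theta$. It is covered by $\lambda$-stable open charts
$$\mathbb A^{\dim Z}\times\mathbb A^{\operatorname{codim}Z}\subset X,$$
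which are translates of the big cell, with weights $0$ and $-1$ on the two factors. Let $X^\circ$ be their union. In such a chart, $\sigma=(z(t),v(t))$ corresponds to $f=(z(t),t\,v(t))$. Therefore
$$\sigma(0)\in X^\circ\iff f(0)\in Z .$$

In this case $\sigma$ has type $d_\theta+f_*[\mathbb P^1]$. Indeed, take the line bundle on $X$ attached to a character of $P$. The degrees of its pull-backs by $\sigma$ and by $f$ differ by its $\lambda$-weight along $Z$, exactly as for constant sections. These line bundles separate the classes in $H_2(X,\mathbb Z)$.

Next, the open condition $\sigma(0)\in X^\circ$ is dense in every component of the space of sections. To see this, note that the connected group $\operatorname{Aut}^\circ(E_\theta)$ acts on the fibre at $0$ with image $R$. Every $R$-orbit in $X$ contains $Z$ in its closure, so it meets $X^\circ$. Any section can therefore be moved into the open set within its component.

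By Kleiman's theorem, for general flags and gluings all solutions satisfy $\sigma(0)\in X^\circ$. So we are counting maps $f:\mathbb P^1\to X$ of class $\beta$ with
$$f(0)\in Z,\qquad f(x_i)\in g_i\Omega_i,\qquad f(y'_j)=\gamma_jf(y_j),$$
where $g_i,\gamma_j\in G$ are general. A simultaneous translation puts $Z$ in general position too.

The last $g$ conditions are general translates of the diagonal, whose class is $\sum\omega_u\otimes\omega_u^\vee$. Genus zero counts with fixed marked points and conditions in general position are computed by iterated quantum products [FP, §10]. Each diagonal contributes a factor $H$. The count is therefore the coefficient of $q^\beta$ in $\varepsilon(H^gS_\theta\prod[\Omega_i])$. ∎

## 3. Proof of Theorem B

Let $P$ be maximal and put $V=\mathfrak g/\mathfrak p$. For a $P$-bundle $F$, let $V_F$ be the associated vector bundle. If $F$ comes from a reduction $\sigma$, then $V_F=T_\sigma$. We shall prove the following statement.

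> $(*_g)$ On every curve of genus $g$, and for every $d$ with $D(d)\ge0$, a general $F\in\mathrm{Bun}_P^d$ has $H^1(V_F)=0$.

### 3.1. Large genus

**Proposition 3.** *There is $g_0=g_0(X)$ such that $(*_g)$ holds for all $g\ge g_0$.*

*Proof.* Let $A=QH(X)|_{q=1}$ and let $h$ be the Schubert divisor class. The structure constants of $A$ in the Schubert basis are nonnegative. Cheong and Li [CL] proved that the matrix of multiplication by $h$ is irreducible. They also proved that its eigenvalues of largest modulus are simple, and are the products of the spectral radius with the $\iota$-th roots of unity.

Let $\phi:A\to\mathbb C$ be the left Perron–Frobenius eigenvector, normalized by $\phi(1)=1$. It is positive on Schubert classes. It is a ring homomorphism, because for each $z$ the functional $y\mapsto\phi(zy)$ lies in the same one-dimensional eigenspace. For $\zeta^\iota=1$, the formula $\phi_\zeta(\omega_u)=\zeta^{\deg\omega_u}\phi(\omega_u)$ also defines a character. Each $\phi_\zeta$ occurs in the trace of $A$ with multiplicity one.

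The nonnegative matrix of multiplication by $\omega_u$ has the positive left eigenvector $\phi$, so its spectral radius is $\phi(\omega_u)$. Thus $|\psi(\omega_u)|\le\phi(\omega_u)$ for every character $\psi$. If $\psi$ is none of the $\phi_\zeta$, the inequality is strict for $\omega_u=h$. From $H=\sum\omega_u\omega_u^\vee$ we obtain a constant $0<\eta<1$ with $|\psi(H)|\le\eta\,\phi(H)$ for all such $\psi$.

Let $d=d_\theta+\beta$ and $D=D(d)\ge0$. The element $y=H^{g-1}S_\theta h^D$ has degree $c_1(\beta)$, which is divisible by $\iota$. Hence
$$\operatorname{Tr}(y)\ge\phi(y)\big(\iota-\eta^{g-1}\dim A\big).$$
This is positive for all $g\ge g_0$, with $g_0$ independent of $d$.

Apply Theorem A with $D$ divisor conditions. It shows that $\mathrm{Bun}_P^d\to\mathrm{Bun}_G^\theta$ is dominant. Generic smoothness gives $(*_g)$. ∎

### 3.2. Descent to every genus $g\ge2$

**Lemma 4.** *Let $g\ge2$, and let $\mathcal T$ be a vector bundle on $C$ with $H^1(\mathcal T)=0$. For every large prime $p$ there is a connected étale cover $\pi:C'\to C$ of degree $p$ with $H^1(\pi^*\mathcal T)=0$.*

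*Proof.* The set $\Theta=\{M\in\operatorname{Pic}^0C:H^1(\mathcal T\otimes M)\ne0\}$ is closed and misses the origin. Embed $\operatorname{Pic}^0C$ by a symmetric very ample line bundle $\mathcal L$.

Let $\Theta'$ be a component of $\Theta$, of dimension $e\le g-1$. Choose $e$ hyperplanes through the origin that cut $[p](\Theta')$ in a finite set. Their pull-backs by $[p]$ belong to $|\mathcal L^{p^2}|$ and contain all $p$-torsion points. So $\Theta'$ contains at most $p^{2e}\deg\Theta'$ such points. Altogether, $\Theta$ contains $O(p^{2g-2})$ points of order $p$.

There are at least $p^{2g-1}$ subgroups of order $p$, and any two meet only at the origin. For large $p$, one of them, say $\langle M\rangle$, avoids $\Theta$. The associated cyclic cover has $\pi_*\mathcal O_{C'}=\bigoplus_{i=0}^{p-1}M^i$. Hence $H^1(\pi^*\mathcal T)=\bigoplus_i H^1(\mathcal T\otimes M^i)=0$. ∎

**Proposition 5.** *If $P$ has finitely many orbits on $V$, then $(*_g)$ holds for every $g\ge2$.*

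*Proof.* Suppose $D(d)\ge0$, and let $v$ be the generic value of $h^0(V_F)$ on $\mathrm{Bun}_P^d$. By Riemann–Roch, it suffices to prove $v\le D(d)$. We may assume $v>0$.

*Step 1: lift the sections to a resolution.* Choose a smooth irreducible variety $B$ with a smooth morphism to $\mathrm{Bun}_P^d$, such that $h^0(V_F)=v$ at every point of $B$. The pairs $(F,x)$ with $x\in H^0(V_F)$ form a vector bundle $\mathcal H\to B$ of rank $v$.

Since there are finitely many orbits, there is an orbit $O\subset V$ such that $x(c)$ lies in $O$ for general $(F,x,c)\in\mathcal H\times C$. Let $Y\to\overline O$ be a projective $P$-equivariant resolution that is an isomorphism over $O$. Put $Y_F=F\times^PY$.

For general $(F,x)$, the section $x$ lifts uniquely to a section $\tilde x$ of $Y_F\to C$, by properness. Applying this at the generic point of $\mathcal H$ and spreading out, we see that the lifts form a family over a dense open subset $\mathcal H^\circ$. Fix $(F,x)\in\mathcal H^\circ$ and put $\mathcal T=\tilde x^*T_{Y_F/C}$.

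*Step 2: the lift is unobstructed.* The infinitesimal action gives a map $\operatorname{ad}F\to\mathcal T$. It is generically surjective, since $\tilde x$ generically lies in the open orbit. As $C$ is a curve, the induced map
$$H^1(\operatorname{ad}F)\longrightarrow H^1(\mathcal T)\tag{3}$$
is surjective.

The map (3) sends a first-order deformation of $F$ to the obstruction to extending $\tilde x$ along it. The morphism $\mathcal H^\circ\to\mathrm{Bun}_P^d$ is smooth, so $\tilde x$ extends along every such deformation. Thus (3) is also zero, and $H^1(\mathcal T)=0$.

The space of sections of $Y_F$ is therefore smooth of dimension $\chi(\mathcal T)$ at $\tilde x$. It contains a $v$-dimensional family through $\tilde x$. Hence $\chi(\mathcal T)\ge v$.

*Step 3: pass to a cover.* By Lemma 4, choose $\pi:C'\to C$ of degree $p$ with $H^1(\pi^*\mathcal T)=0$ and $g(C')=p(g-1)+1\ge g_0$.

Consider the stack of pairs consisting of a $P$-bundle $F'$ on $C'$ and a section of $Y_{F'}$. At $(\pi^*F,\pi^*\tilde x)$ it is smooth over $\mathrm{Bun}_P^{pd}(C')$, of relative dimension $p\chi(\mathcal T)\ge pv$. Smooth morphisms are open. So for general $F'$ of type $pd$, the sections of $Y_{F'}$ that generically lie in $O$ form a space of dimension at least $pv$. This space maps injectively to $H^0(V_{F'})$, so
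$$h^0(V_{F'})\ge pv .$$

On the other hand, $\chi(V_{F'})=pD(d)\ge0$, so Proposition 3 gives $h^0(V_{F'})=pD(d)$. Therefore $v\le D(d)$. ∎

### 3.3. Conclusion

The module $V$ is dual to the nilradical $\mathfrak n$ of $\mathfrak p$. We use two published results.

- A connected algebraic group with finitely many orbits on a module has finitely many orbits on the dual module (Pyasetskii [Py]).
- If $\mathfrak n$ has nilpotency class at most $4$, then $P$ has finitely many orbits on $\mathfrak n$. This is due to Hille and Röhrle [HR] for classical groups, and to Jürgens and Röhrle [JR], with computer assistance, for exceptional groups.

For maximal $P$, the nilpotency class is the coefficient of the corresponding simple root in the highest root. It exceeds $4$ only for $E_8/P_4$ and $E_8/P_5$. So Propositions 3 and 5 give $(*_g)$ under the hypotheses of Theorem B.

If $D(d)\ge0$, the morphism $\mathrm{Bun}_P^d\to\mathrm{Bun}_G^\theta$ is now smooth at some point, hence dominant. Conversely, if it is dominant, generic smoothness shows that its general fibre has dimension $D(d)$, so $D(d)\ge0$. This proves part 1.

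It follows that a very general $E$ has $s_P(E)=s_\theta$. The sets $\{s_P\le s\}$ are closed in families [HZ, Theorem A], which gives part 2.

The minimal reductions of a general $E$ form a nonempty scheme of dimension $s_\theta-(g-1)\dim X$. Part 3 now follows from Theorem A with $r=0$. ∎

## 4. Proof of Theorem C

Take $G=\mathrm{GSp}_{2n}$ or $\mathrm{SO}_N$, and let $\mathcal U$ be the tautological subbundle on $X$. In the symplectic case, fixing the line bundle in which the form takes values loses no generality, since we may twist by $\operatorname{Pic}^0C$.

The bundle $\det\mathcal U^\vee$ generates $\operatorname{Pic}X$. Hence the types $d$ over a given $\theta$ correspond bijectively to the degrees $e\in\mathbb Z$ of the isotropic subbundle. We have $s(d)=\iota(k\ell/2-e)$, so $D(d)=\iota(e_*-e)$. The assertions about maximal degrees follow from Theorem B. It remains to identify $QH(X)$, $H$ and $S_\theta$.

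**The ring.** Let $\mathcal A=\mathbb C[q,a,b]/(f_1,\dots,f_n)$, graded by $\deg a_i=i$, $\deg b_j=2j$, $\deg b'=m$ and $\deg q=\iota$.

Modulo $q$, this is Borel's presentation of $H^*(X)$. There $a(t)$, $b(t)$ and $c(t)$ are the Chern polynomials of $\mathcal U^\vee$, $\mathcal U^\perp/\mathcal U$ and $\mathcal O^N/\mathcal U$, and $b'$ is the Euler class of $\mathcal U^\perp/\mathcal U$. So $f_1,\dots,f_n,q$ is a regular sequence, and $\mathcal A$ is free over $\mathbb C[q]$. In degrees below $\iota$, both $\mathcal A$ and $QH(X)$ agree with $H^*(X)$.

Buch, Kresch and Tamvakis [BKT1, Theorems 1.5, 2.5, 3.5] give a presentation of $QH(X)$, which in our notation reads as follows. The generators over $\mathbb C[q]$ are the classes $c_i=c_i(\mathcal O^N/\mathcal U)$, for $i<\iota$ in type $C$ and for $i\le\iota$ in types $B$, $D$. In type $D$ one adds the difference $\pm b'$ of the two special Schubert classes of degree $m$. Put $c_\iota=q/2$ in type $C$, and put $c(t)=\sum_{i\le\iota}c_it^i$. Apart from relations of degree less than $\iota$, the relations are these:

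- The coefficient of $t^{2j}$ in $c(t)c(-t)$ vanishes for $m<j\le n$ (for $m<j<n$ in type $D$).
- In type $D$, the coefficient of $t^{2m}$ in $c(t)c(-t)$ is $(-1)^mb'^2$.
- In types $B$ and $D$, the coefficient of $t^\iota$ in $a(t)c(-t)$ is $-\kappa q$.

In $\mathcal A$, the polynomial $c(t)=a(t)b(t)+\kappa qt^\iota$ has degree at most $\iota$, and (1) gives
$$a(t)c(-t)=1-\kappa q\,t^\iota a(-t),\qquad c(t)c(-t)=b(t)+(-1)^\iota\kappa^2q^2t^{2\iota}.\tag{4}$$
Since $\iota>n$, all the listed relations hold in $\mathcal A$. We obtain a graded homomorphism $QH(X)\to\mathcal A$ of free $\mathbb C[q]$-algebras that is the identity modulo $q$. It is therefore an isomorphism.

**The Euler class.** Let $J_0$ be the Jacobian determinant of the $f_j$. By the trace formula for finite complete intersections [SS], the $\mathcal A$-module $\operatorname{Hom}_{\mathbb C[q]}(\mathcal A,\mathbb C[q])$ is freely generated by a homogeneous functional $\tau$ with $\operatorname{Tr}(y)=\tau(J_0y)$.

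Both $\tau$ and $\varepsilon$ have degree $-\dim X$, so they differ by a nonzero constant. Since $\operatorname{Tr}(y)=\varepsilon(Hy)$, the element $J_0$ is a constant multiple of $H$.

We find the constant at $q=0$, where $H=c_{\rm top}(T_X)\ne0$. Write $a(t)=\prod_{i\le k}(1+z_it)$ and $b(t)=\prod_{k<i\le n}(1-z_i^2t^2)$. Then $f_j$ is the $j$-th elementary symmetric function of the $z_i^2$, except that $f_n=z_1\cdots z_n$ in type $D$. The chain rule and the Vandermonde determinant give
$$J_0=2^k\prod_{i\le k}z_i\prod_{i<j\le k}(z_i+z_j)\prod_{i\le k<j}(z_i^2-z_j^2),$$
with the factor $\prod_{i\le k}z_i$ omitted in type $D$. This is $c_{\rm top}(T_X)$ in type $C$, and $2^kc_{\rm top}(T_X)$ in types $B$, $D$. Hence $H=J$.

**The Seidel class.** In the cases where $\Pi=1$, the cocharacter $\lambda$ is central, so $S_\theta=1$.

If $w_2\ne0$, then $E_\theta=\mathcal O(1)\oplus\mathcal O^{N-2}\oplus\mathcal O(-1)$. Here $Z_\theta$ consists of the subspaces containing a fixed isotropic vector. This is the special Schubert variety of class $c_\iota/2$.

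If $\ell$ is odd, then $E_\theta$ is a twist of $\mathcal O(1)^n\oplus\mathcal O^n$. Here $Z_\theta$ consists of the subspaces contained in a fixed Lagrangian. This is the Schubert variety indexed by $\mu=(n,\dots,m+1)$. By [BKT2, Theorem 1], its class in $QH(X)$ is its classical Giambelli polynomial, with $c_\iota=q/2$ and $c_i=0$ for $i>\iota$. Since $\mu_i+\mu_j>2m+j-i$ for all $i<j\le k$, that polynomial is the Pfaffian $\Pi$.

Thus $S_\theta=\Pi$ in all cases.

**The formula.** For degree reasons, only one power of $q$ occurs in the expression of Theorem A. So the count equals $\operatorname{Tr}(J^{g-1}\Pi\prod[\Omega_i])$ at $q=1$. This trace is the sum of the values at the solutions $\xi$, weighted by their multiplicities. At a multiple solution the Jacobian vanishes. Since $g\ge2$, the weights can be omitted. In particular, $QH(X)$ need not be semisimple. ∎

## 5. Symplectic examples

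Throughout this section $q=1$.

### 5.1. The Lagrangian case

For $k=n$, equation (4) becomes $c(t)c(-t)=1+(-1)^{n+1}t^{2n+2}/4$. This accounts for the roots of unity in [CCH1].

For $n=k=2$ we have
$$f_1=a_1^2-2a_2,\quad f_2=a_2^2-a_1,\quad J=4a_1a_2-2,\quad \Pi=a_1a_2-1 .$$
Three solutions have $(J,\Pi)=(6,1)$, and one has $(J,\Pi)=(-2,-1)$. The count is $2^{g-1}\big(3^g+(-1)^{g-1+\ell}\big)$, in agreement with [CCH1].

### 5.2. Rank two

**Corollary 6.** *Let $n\ge3$ and $g\ge2$, and suppose that $u=3(g-1)/(2n-1)$ is an integer. The maximal rank two isotropic subbundles of a general symplectic bundle of rank $2n$ have degree $e=\ell-2(g-1)+u$. Their number is*
$$(2n-1)^g(2n)^{g-1}\sum_{j=1}^{n-1}(-1)^{(j+1)e}\,\frac{\big(2\cos\frac{\pi j}{2n}\big)^{g-1-u}}{\big(2\sin\frac{\pi j}{2n}\big)^{2g-2}} .$$

*Proof.* Write $a(t)=(1+z_1t)(1+z_2t)$. The equations say that $(w-z_1^2)(w-z_2^2)$ divides $w^n+a_1$. If $a_1=0$, all variables vanish. Otherwise
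$$z_{1,2}=\rho\exp(\pm i\varphi),\qquad \varphi=\frac{\pi j}{2n},\qquad 1\le j\le n-1,\qquad \rho^{2n-1}=(-1)^{j+1}2\cos\varphi .$$

Put $p_i=z_i^{2n}+z_1+z_2=-\sum_l(-1)^lf_lz_i^{2n-2l}$. The equations $f_1,\dots,f_{n-2}$ are unitriangular in the variables $b$. So at these solutions the chain rule gives
$$J=-\frac{\det(\partial p_i/\partial z_l)}{(z_1-z_2)^2(z_1+z_2)}=\frac{2n(2n-1)\,2\cos\varphi}{\rho^3(2\sin\varphi)^2}.$$
These $(2n-1)(n-1)$ solutions are therefore simple. Since $\dim H^*(X)=2n(n-1)$, the origin has multiplicity $n-1\ge2$ and contributes nothing.

Let $h_l$ and $s_\mu$ denote the complete and Schur polynomials in $z_1,z_2$. By (4), $c_l=h_l$ for $l\le2n-2$. We also have $c_{2n-1}=1/2$, $h_{2n-1}=0$ and $h_{2n}=-a_1$. The Jacobi–Trudi identity gives
$$Q_{n,n-1}=\sum_{l=0}^{n-1}(-1)^ls_{(n+l,\,n-1-l)}+(-1)^{n-1}.$$
After multiplication by $a_1$, the sum telescopes by Pieri's rule, leaving $a_1Q_{n,n-1}=a_2^n$. Hence $\Pi=(-1)^{(j+1)\ell}$.

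Substitute into Theorem C, sum over the $2n-1$ values of $\rho$, and use $e\equiv\ell+u\pmod 2$. ∎

For instance, with $n=3$ and $g=6$ the number is $364{,}000{,}000$ for $\ell$ even and $365{,}000{,}000$ for $\ell$ odd.

### 5.3. Rank three in rank eight

Let $n=4$ and $k=3$, with $\ell$ even. The equations reduce to
$$b_1=2a_2-a_1^2,\quad a_2^2-2a_1a_3=b_1^2,\quad a_3^2+b_1^3=1,\quad a_3^2b_1+a_2=0 .$$
Two solutions have $a_1=0$, and there $J=-12$. For the others, put $a_2/a_1^2=w/(2w+1)$. Elimination gives six solutions for each root of
$$\Phi(w)=w^5-w^4-2w^3-6w^2-3w-1,$$
and at these $J=3(w-1)\Phi'(w)$. So the number of maximal rank three isotropic subbundles is
$$2(-12)^{g-1}+6\sum_{\Phi(w)=0}\big(3(w-1)\Phi'(w)\big)^{g-1},$$
which equals $3072$ for $g=2$.

The polynomial $\Phi$ has no rational root, and modulo $3$ its irreducible factors have degrees $1$ and $4$. It is therefore irreducible over $\mathbb Q$ with nonabelian Galois group. So for intermediate ranks the solutions in Theorem C need not lie in a cyclotomic field.

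## References

- [Ab] L. Abrams, *The quantum Euler class and the quantum cohomology of the Grassmannians*, Israel J. Math. 117 (2000).
- [Bel] P. Belkale, *Transformation formulas in quantum cohomology*, Compos. Math. 140 (2004).
- [Ber] A. Bertram, *Towards a Schubert calculus for maps from a Riemann surface to a Grassmannian*, Internat. J. Math. 5 (1994).
- [BKT1] A. Buch, A. Kresch, H. Tamvakis, *Quantum Pieri rules for isotropic Grassmannians*, Invent. Math. 178 (2009); arXiv:0809.4966.
- [BKT2] A. Buch, A. Kresch, H. Tamvakis, *Quantum Giambelli formulas for isotropic Grassmannians*, Math. Ann. 354 (2012); arXiv:0812.0970.
- [BP] A. Buch, R. Pandharipande, *Tevelev degrees in Gromov–Witten theory*, preprint (2021).
- [CCH1] D. Cheong, I. Choe, G. H. Hitching, *Counting maximal Lagrangian subbundles over an algebraic curve*, arXiv:1903.04238.
- [CCH2] D. Cheong, I. Choe, G. H. Hitching, *Counting maximal isotropic subbundles of orthogonal bundles over a curve*, arXiv:2311.06496.
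- [CH1] I. Choe, G. H. Hitching, *A stratification on the moduli spaces of symplectic and orthogonal bundles over a curve*, Internat. J. Math. 25 (2014).
- [CH2] I. Choe, G. H. Hitching, *Maximal isotropic subbundles of orthogonal bundles of odd rank over a curve*, Internat. J. Math. 26 (2015).
- [CL] D. Cheong, C. Li, *On the Conjecture $\mathcal O$ of GGI for $G/P$*, Adv. Math. 306 (2017); arXiv:1412.2475.
- [CMP1] P.-E. Chaput, L. Manivel, N. Perrin, *Quantum cohomology of minuscule homogeneous spaces III*, Canad. J. Math. 62 (2010).
- [CMP2] P.-E. Chaput, L. Manivel, N. Perrin, *Affine symmetries of the equivariant quantum cohomology ring of rational homogeneous spaces*, Math. Res. Lett. 16 (2009).
- [FP] W. Fulton, R. Pandharipande, *Notes on stable maps and quantum cohomology*, Proc. Sympos. Pure Math. 62, Part 2 (1997).
- [Hi] A. Hirschowitz, *Problèmes de Brill–Noether en rang supérieur*, C. R. Acad. Sci. Paris 307 (1988).
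- [HN] Y. Holla, M. S. Narasimhan, *A generalisation of Nagata's theorem on ruled surfaces*, Compos. Math. 127 (2001).
- [Ho] Y. Holla, *Counting maximal subbundles via Gromov–Witten invariants*, Math. Ann. 328 (2004).
- [HR] L. Hille, G. Röhrle, *A classification of parabolic subgroups of classical groups with a finite number of orbits on the unipotent radical*, Transform. Groups 4 (1999).
- [HZ] G. H. Hitching, A. Zamora, *Segre invariants of principal bundles over a curve*, arXiv:2604.22465.
- [JR] U. Jürgens, G. Röhrle, *MOP: algorithmic modality analysis for parabolic group actions*, Experiment. Math. 11 (2002).
- [Kl] S. Kleiman, *The transversality of a general translate*, Compos. Math. 28 (1974).
- [OSX] R. Ontani, S. Sinha, W. Xu, *Intersection theory of Hyperquot schemes on curves*, arXiv:2512.00578.
- [Py] V. Pyasetskii, *Linear Lie groups acting with finitely many orbits*, Funct. Anal. Appl. 9 (1975).
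- [Ra] M. Raynaud, *Sections des fibrés vectoriels sur une courbe*, Bull. Soc. Math. France 110 (1982).
- [Sc] A. Schofield, *General representations of quivers*, Proc. London Math. Soc. 65 (1992).
- [Si] S. Sinha, *The virtual intersection theory of isotropic Quot schemes*, preprint (2021).
- [SS] G. Scheja, U. Storch, *Über Spurfunktionen bei vollständigen Durchschnitten*, J. Reine Angew. Math. 278/279 (1975).
- [ST] B. Siebert, G. Tian, *On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator*, Asian J. Math. 1 (1997).
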